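\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\Span}[2]{\{\,#1\mid #2\,\}_{\R}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}
\title{A short proof of Jentsch's theorem on the extrinsic holonomy of parallel submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
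\maketitle

\begin{abstract}
We consider a parallel isometric immersion into a Riemannian symmetric space. T.~Jentsch has expressed the holonomy Lie algebra of its second osculating bundle through the second fundamental form and the ambient curvature tensor at one point. We give a short proof of this theorem. It consists in applying an elementary lemma on pairs of connections to the graph of the curvature map. As an application, we show without any classification that, for a full symmetric submanifold of a simply connected irreducible symmetric space, the extrinsic holonomy Lie algebra has codimension at most two in the ambient one.
\end{abstract}

\section{Introduction}
Let $N$ be a Riemannian symmetric space with curvature tensor $R^N$, and let $f:M\to N$ be an isometric immersion of a connected Riemannian manifold. We write $\bot f$ for its normal bundle, $h$ for its second fundamental form and $S$ for its shape operator. The bundle $f^*TN=TM\oplus\bot f$ carries two natural connections: the pullback $\nabla$ of the Levi Civita connection of $N$, and the \emph{split connection} $D:=\nabla^M\oplus\nabla^\bot$. By the formulas of Gau{\ss} and Weingarten,
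\begin{equation}\label{eq:GW}
\nabla_x=D_x+\bh(x)\,,\qquad\text{where}\quad \bh(x)(y+\xi):=h(x,y)-S_\xi x
\end{equation}
for $x,y\in T_pM$ and $\xi\in\bot_pf$.

\begin{definition}
The immersion $f$ is \emph{parallel} if $Dh=0$. It is \emph{full} if no proper totally geodesic submanifold of $N$ contains $f(M)$.
\end{definition}

The holonomy of $\nabla$ along a parallel immersion was determined by Jentsch in~\cite[Theorem~3]{J1}. This is the central result of that article and the basis of its explicit calculations. The original proof constructs parallel involutions of the second osculating bundle which cover the geodesic symmetries of $M$. It compares the parallel displacements of $\nabla$ and $D$ by a differential equation, differentiates the outcome along broken geodesics, and concludes with a normalizer argument. For full immersions it also uses Dombrowski's theorem on the reduction of the codimension. A finer grading for intrinsic products is obtained in~\cite{J2}, again from bundle involutions. Some algebraic consequences are derived anew in~\cite[Section~2]{J3} from integrability conditions whose proof relies on~\cite{J1}. We know of no other proof of the theorem.

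This article has two purposes:
\begin{itemize}
\item The main one is to prove the whole theorem with none of the tools just listed. Apart from textbook facts on symmetric spaces and isometries, we use only the Theorem of Ambrose/Singer.
\item In addition, we apply it to full symmetric submanifolds, where a little linear algebra replaces part of the case by case analysis of~\cite{J1}.
\end{itemize}

\subsection{Overview}
Let $f$ be parallel. Its \emph{first normal space} and \emph{second osculating space} at $p$ are
\[
\bot^1_pf:=\Span{h(x,y)}{x,y\in T_pM}\,,\qquad \osc_pf:=T_pM\oplus\bot^1_pf\,,
\]
where $\{\dots\}_\R$ denotes the linear span. The spaces $\osc_pf$ form a $\nabla$-parallel subbundle $\osc f$ of $f^*TN$ (Lemma~\ref{le:F}). Fix $o\in M$. The holonomy Lie algebras of $\nabla$ on $f^*TN$ and on $\osc f$ at $o$ are denoted by $\hol(f^*TN)$ and $\hol(\osc f)$; they are called the \emph{extrinsic holonomy Lie algebras}.

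An endomorphism of $\osc_pf$ is \emph{even} if it preserves $T_pM$ and $\bot^1_pf$, and \emph{odd} if it maps each of these spaces into the other. Accordingly, $\so(\osc_pf)=\so(\osc_pf)_+\oplus\so(\osc_pf)_-$. Since $\bh(x)$ vanishes on $(\osc_pf)^\bot$, we may regard it as an element of $\so(\osc_pf)_-$. If an endomorphism $A$ of $T_{f(p)}N$ preserves $\osc_pf$, then $A^\osc$ denotes its restriction to that space.

\begin{theorem}[Jentsch]\label{th:hol}
Let $f:M\to N$ be a parallel isometric immersion of a connected Riemannian manifold into a symmetric space.
\begin{enumerate}
\item With $\hol(\osc f)_\pm:=\hol(\osc f)\cap\so(\osc_of)_\pm$ we have
\begin{gather}
\hol(\osc f)=\hol(\osc f)_+\oplus\hol(\osc f)_-\,,\label{eq:split}\\
[\bh(x),\hol(\osc f)]\subset\hol(\osc f)\quad\text{for all }x\in T_oM\,.\label{eq:inv}
\end{gather}
\item For $x,y\in T_oM$ and $\xi,\eta\in\bot^1_of$, both $R^N(x,y)$ and $R^N(\xi,\eta)$ preserve $\osc_of$, and
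\begin{align}
\hol(\osc f)_+&=\Span{R^N(x,y)^\osc}{x,y\in T_oM}+\Span{R^N(\xi,\eta)^\osc}{\xi,\eta\in\bot^1_of}\,,\label{eq:plus}\\
\hol(\osc f)_-&=\Span{[\bh(x),A]}{x\in T_oM,\ A\in\hol(\osc f)_+}\,.\label{eq:minus}
\end{align}
\item Every $A\in\hol(f^*TN)$ preserves $\osc_of$. If $f$ is full, then $A\mapsto A^\osc$ is a Lie algebra isomorphism from $\hol(f^*TN)$ onto $\hol(\osc f)$.
\end{enumerate}
\end{theorem}

In~\cite{J1}, $M$ is assumed to be a symmetric space; we will not need this. By~\eqref{eq:plus}, the endomorphisms $R^N(\xi,\eta)^\osc$ are even. Hence the theorem contains the following result, which is~\cite[Theorem~1(a)]{J1} and, as reported there, was also found by E.~Heintze.

\begin{corollary}
The first normal spaces of a parallel immersion are invariant under $R^N$.
\end{corollary}

Section~\ref{s:lemmas} contains two lemmas, and Theorem~\ref{th:hol} is proved in Section~\ref{s:proof}. The idea is to study a bivector $\omega$ and its curvature endomorphism $R^N(\omega)^\osc$ as a single object. The pairs with $\omega\in\Lambda^2TM$ form a $D$-parallel bundle, and everything can be read off from the smallest $\nabla$-parallel bundle containing it. The application to symmetric submanifolds is stated and proved in Section~\ref{s:symmetric}; the proof of Theorem~\ref{th:hol} does not depend on that section.

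Several ingredients are known. Lemma~\ref{le:F} is standard, cf.~\cite[Section~3]{J1}. Lemma~\ref{le:hull} is a vector bundle form of the iterated bracket formula of Nomizu, Kostant and Wang for the holonomy of invariant connections, see~\cite[Ch.~X, \S\,4]{KN}. The identity~\eqref{eq:wedge} below is the computation behind~\cite[Proposition~7]{J1}. Written out, the second step of our proof gives the commutator identities of~\cite[Section~3]{J1} and~\cite[Section~2.1]{J3}. What appears to be new is the use of the graph, which yields these identities, the grading and the holonomy Lie algebra together.

\section{Two connections on $\osc f$}\label{s:lemmas}
\textbf{In this section and the next, $f:M\to N$ is a parallel isometric immersion.}
A subbundle is parallel if it is invariant under parallel displacement or, equivalently, if its sections are closed under covariant differentiation. Sums of parallel subbundles are parallel, and so are kernels and images of parallel homomorphisms. We view $R^N$ also as a linear map on bivectors, $R^N(u\wedge v):=R^N(u,v)$.

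\begin{lemma}\label{le:F}
\begin{enumerate}
\item The tensor $\bh$ is $D$-parallel, and $\osc f$ is a parallel subbundle for both $D$ and $\nabla$.
\item The curvature of $\nabla$ on $\osc f$, i.e.\ the map
\[
F:\Lambda^2TM\to\so(\osc f)\,,\qquad F(\omega):=R^N(\omega)^\osc\,,
\]
has even values and is $D$-parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a): Together with $h$, also its adjoint $S$ and its image $\bot^1f$ are $D$-parallel. Hence so are $\bh$ and $\osc f$. As $\bh(x)$ preserves $\osc f$, this bundle is $\nabla$-parallel by~\eqref{eq:GW}.

For (b): Let $R^D$ be the curvature of $D$ on $\osc f$. From~\eqref{eq:GW} and $D\bh=0$ we get
\begin{equation}\label{eq:GR}
F(x,y)=R^D(x,y)+[\bh(x),\bh(y)]\,.
\end{equation}
Both summands are even. It remains to see that $DR^D=0$.

On $TM$ we have $R^D=R^M$, which is parallel. Indeed, let $X_1,\dots,X_4$ be $D$-parallel tangent fields along a curve. Since $\nabla R^N=0$, the derivative of $\langle R^N(X_1,X_2)X_3,X_4\rangle$ is a sum of terms with one normal and three tangent arguments. These vanish because $F$ is even. Now~\eqref{eq:GR} shows that $R^M$ is parallel.

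On $\bot^1f$, the Ricci identity for $Dh=0$ reads
\[
R^D(x,y)\,h(z,w)=h(R^M(x,y)z,w)+h(z,R^M(x,y)w)\,.
\]
As $h$ and $R^M$ are parallel and the values of $h$ span $\bot^1f$, the tensor $R^D$ is parallel there, too.
\end{proof}

\begin{lemma}\label{le:hull}
Let $D$ and $\nabla=D+\theta$ be connections on a vector bundle $\E$ over $M$, and suppose that $\theta\in\Gamma(T^*M\otimes\mathrm{End}(\E))$ is parallel with respect to $\nabla^M$ and $D$. For a $D$-parallel subbundle $L\subset\E$ put, fibrewise,
\[
L_0:=L\,,\qquad L_{k+1}:=\Span{\theta(x)s}{x\in TM,\ s\in L_k}\,,\qquad \hat L:=\sum_{k\geq0}L_k\,.
\]
Then $\hat L$ is the smallest $\nabla$-parallel subbundle of $\E$ which contains $L$.
\end{lemma}
\begin{proof}
By induction, each $L_k$ is $D$-parallel, since $L_{k+1}$ is the image of $TM\otimes L_k$ under a $D$-parallel homomorphism. So $\hat L$ is $D$-parallel and $\theta$-invariant, hence $\nabla$-parallel. If a $\nabla$-parallel subbundle contains $L_k$, then it contains $\theta(x)s=\nabla_xs-D_xs$ for every section $s$ of $L_k$, and hence it contains $L_{k+1}$.
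\end{proof}

\section{Proof of Theorem~\ref{th:hol}}\label{s:proof}
The Theorem of Ambrose/Singer~\cite[Ch.~II, Theorem~8.1]{KN} states that the holonomy Lie algebra at $o$ is spanned by the parallel translates to $o$ of the curvature endomorphisms at all points of $M$. In other words, it is the fibre at $o$ of the smallest parallel bundle of endomorphisms which contains all curvature endomorphisms.

\begin{proof}[For Parts (a) and (b)]
Consider the bundle
\[
\E:=\Lambda^2\osc f\oplus\so(\osc f)
\]
with its projections $\pi_1,\pi_2$ and with the connections induced by $D$ and $\nabla$. Their difference is the $D$-parallel tensor
\[
\theta(x)(\omega,A)=\big(\bh(x)\cdot\omega,\;[\bh(x),A]\big)\,,\qquad
\bh(x)\cdot(u\wedge v):=\bh(x)u\wedge v+u\wedge\bh(x)v\,.
\]
The bivectors in $\Lambda^2_+:=\Lambda^2TM\oplus\Lambda^2(\bot^1f)$ will be called even, and those in $TM\wedge\bot^1f$ odd. Then $\E$ is graded, and $\theta(x)$ reverses the parity. By Lemma~\ref{le:F}, the graph
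\[
L:=\{\,(\omega,F(\omega))\mid\omega\in\Lambda^2TM\,\}
\]
is a $D$-parallel subbundle of $\E$ consisting of even elements. In the notation of Lemma~\ref{le:hull}, $L_k$ therefore has the parity of $k$. Thus $\hat L$ is the direct sum of its even part $\hat L_+=\sum_kL_{2k}$ and its odd part $\hat L_-=\sum_kL_{2k+1}$, and $\hat L_-$ is spanned by $\theta(TM)\hat L_+$.

\medskip
\emph{First step: the fibre of $\pi_2(\hat L)$ at $o$ is $\hol(\osc f)$.}
The bundle $\pi_2(L)=F(\Lambda^2TM)$ is $D$-parallel, and $\pi_2$ intertwines $\theta(x)$ with $[\bh(x),\,\cdot\,]$. By Lemma~\ref{le:hull}, applied in $\so(\osc f)$, the bundle $\pi_2(\hat L)$ is the smallest $\nabla$-parallel one containing $F(\Lambda^2TM)$. So the claim is the Theorem of Ambrose/Singer. Projecting the above properties of $\hat L$, we obtain \eqref{eq:split}, \eqref{eq:inv} and~\eqref{eq:minus}, and we see that $\hol(\osc f)_+$ is the fibre of $\pi_2(\hat L_+)$ at $o$.

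\medskip
\emph{Second step: if $(\omega,A)\in\hat L$, then $R^N(\omega)$ preserves $\osc f$ and $A=R^N(\omega)^\osc$.}
Since $\nabla R^N=0$, the homomorphism
\[
\E\to\mathrm{Hom}(\osc f,f^*TN)\,,\qquad(\omega,A)\mapsto R^N(\omega)|_{\osc f}-A
\]
is $\nabla$-parallel. Its kernel contains $L$, and therefore it contains $\hat L$.

\medskip
\emph{Third step: $\pi_1(\hat L_+)=\Lambda^2_+$.}
The inclusion ``$\subset$'' holds by parity. Conversely, $\pi_1(L_0)=\Lambda^2TM$, and for $x,y\in T_pM$ the bundle $\pi_1(L_2)$ contains
\begin{equation}\label{eq:wedge}
\begin{split}
\bh(x)\cdot\bh(y)\cdot(x\wedge y)&=\bh(x)\cdot\big(h(x,y)\wedge y+x\wedge h(y,y)\big)\\
&=h(x,x)\wedge h(y,y)-S_{h(x,y)}x\wedge y-x\wedge S_{h(y,y)}x\,.
\end{split}
\end{equation}
The last two terms lie in $\Lambda^2TM$, so $h(x,x)\wedge h(y,y)\in\pi_1(\hat L_+)$. These bivectors span $\Lambda^2(\bot^1_pf)$, because the vectors $h(x,x)$ span $\bot^1_pf$.

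\medskip
By the last two steps, $R^N(\omega)$ preserves $\osc f$ for every $\omega\in\Lambda^2_+$, and $\hat L_+$ is the graph of $\omega\mapsto R^N(\omega)^\osc$ over $\Lambda^2_+$. Applying $\pi_2$ gives~\eqref{eq:plus}.
\end{proof}

\begin{proof}[For Part (c)]
Since $\osc f$ is $\nabla$-parallel, the Ambrose/Singer generators of $\hol(f^*TN)$ preserve $\osc_of$ and restrict to those of $\hol(\osc f)$. Hence $A\mapsto A^\osc$ is a surjective homomorphism. Let $f$ be full and suppose that $A^\osc=0$.

As $R^N$ is parallel, the generators just mentioned have the form $R^N(u,v)$ with $u,v\in T_{f(o)}N$. In a symmetric space such endomorphisms belong to the linear isotropy algebra, by the formula $R^N(u,v)=-\mathrm{ad}([u,v])$, see~\cite[Ch.~IV, Theorem~4.2]{He}. So for each $s\in\R$ there is an isometry $g_s$ of $N$ which fixes $f(o)$ and has differential $\exp(sA)$ there.

Let $c$ be a curve in $M$ starting at $o$, and let $v(t)$ be the velocity of $f\circ c$ at time $t$, displaced back to $f(o)$ along $f\circ c$. Then $v(t)\in\osc_of$, since $\osc f$ is $\nabla$-parallel and contains $TM$. The corresponding function for $g_s\circ f\circ c$ is thus $\exp(sA)v(t)=v(t)$. A curve is determined by its initial point and this function, by uniqueness for the differential equation satisfied by the curve together with a parallel frame. Hence $g_s$ fixes $f(M)$ pointwise. The components of the fixed point set of an isometry are totally geodesic submanifolds~\cite[Ch.~II, Theorem~5.1]{Ko}. So fullness gives $g_s=\mathrm{Id}$ for all $s$, and $A=0$.
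\end{proof}

\section{An application to full symmetric submanifolds}\label{s:symmetric}
A connected submanifold $M\subset N$ is \emph{symmetric} if for every $p\in M$ some isometry of $N$ preserves $M$, fixes $p$ and acts as $-\mathrm{Id}$ on $T_pM$ and as $\mathrm{Id}$ on $\bot_pM$. Invariance under these isometries forces $Dh=0$, so Theorem~\ref{th:hol} applies to the inclusion map $f$. We write $TN|M$ for $f^*TN$ and equip $\so(T_oN)$ with the inner product $-\trace(AB)$.

\begin{theorem}\label{th:sym}
Let $M$ be a full symmetric submanifold of a symmetric space $N$.
\begin{enumerate}
\item We have $\osc f=TN|M$.
\item Let $N$ be simply connected and irreducible with $\dim N\geq2$, let $\frakk$ be its holonomy Lie algebra at $o$, and let $\frakm$ be the orthogonal complement of $\hol(TN|M)$ in $\frakk$. Then
\begin{equation}\label{eq:m}
\frakm=\{\,A\in\frakk\mid A\text{ is odd and commutes with }\bh(T_oM)\,\}\,,
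\end{equation}
and one of the following holds:
\begin{enumerate}
\item $\frakm=\{0\}$.
\item $\frakm=\R j$ for a $\frakk$-invariant complex structure $j$. This happens if and only if $N$ is Hermitian and $M$ is Lagrangian.
\item $\frakm=\{j,k\}_\R$ for two anticommuting complex structures $j,k$, and $\{jk,j,k\}_\R$ is an ideal of $\frakk$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part~(a) and the bound $\dim\frakm\leq2$ are deduced in~\cite[Theorems~1 and~6]{J1} from Naitoh's classification of symmetric submanifolds.

\begin{proof}
Put $W:=T_oM$ and $U:=\bot^1_of$. We start with a known observation. At every point of $M$, the tensor $R^N$ is even, i.e.\ invariant under the reflection in the normal space. In $0=\nabla_xR^N=D_xR^N+\bh(x)\cdot R^N$ the first summand is therefore even and the second is odd. So both vanish, and $\bh(x)$ is a derivation of $R^N$.

\medskip
For (a): Let $\zeta\in(\osc_of)^\bot$ and put $T(u,v,w):=\langle R^N(u,v)w,\zeta\rangle$ for $u,v,w\in\osc_of$. Since $\bh(x)\zeta=0$, we have
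\begin{equation}\label{eq:T}
T(\bh(x)u,v,w)+T(u,\bh(x)v,w)+T(u,v,\bh(x)w)=0\,.
\end{equation}
By Theorem~\ref{th:hol}(b), $T(W,W,\cdot)=T(U,U,\cdot)=0$, and $T(W,U,U)=0$ by parity. It remains to consider $T(y,\xi,z)$ for $y,z\in W$ and $\xi\in U$. This is symmetric in $y,z$ by the Bianchi identity. For $\eta\in U$, Equation~\eqref{eq:T} with the arguments $(y,\xi,\eta)$ gives $T(y,\xi,S_\eta x)=0$. If $z$ lies in $\ker h:=\{z\in W\mid h(z,\cdot)=0\}$ and $w\in W$, then~\eqref{eq:T} with the arguments $(z,w,y)$ gives $T(z,h(x,w),y)=0$. As $W$ is spanned by $\ker h$ and the vectors $S_\eta x$, we get $T=0$.

Since $o$ was arbitrary, the parallel bundle $\osc f$ is invariant under $R^N$. By the theorem on the reduction of the codimension~\cite[Theorem~1]{DV}, $M$ then lies in a totally geodesic submanifold whose dimension is the rank of $\osc f$. Fullness gives (a).

\medskip
For (b): The algebra $\frakk$ acts irreducibly, is spanned by the $R^N(u,v)$, and consists of all skew-symmetric derivations of $R^N$, see~\cite[Ch.~V, Theorem~4.1]{He}. Hence $\frakk=\frakk_+\oplus\frakk_-$ with $\frakk_+=R^N(\Lambda^2_+)$, and $\bh(W)\subset\frakk_-$. By (a) and Theorem~\ref{th:hol},
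\[
\frakg:=\hol(TN|M)=\frakk_+\oplus[\bh(W),\frakk_+]\,.
\]
An element $A\in\frakk_-$ is orthogonal to $[\bh(x),\frakk_+]$ if and only if $[A,\bh(x)]\in\frakk_+$ is orthogonal to $\frakk_+$. This proves~\eqref{eq:m}. As $\frakg$ is a subalgebra, $[\frakg,\frakm]\subset\frakm$. Moreover, $[\frakm,\frakm]\subset\frakk_+$, so $\frakm+[\frakm,\frakm]$ is an ideal of $\frakk$. From now on suppose that $\frakm\neq\{0\}$.

\emph{First step: $\ker h=\{0\}$.} The common kernel of $\frakm$ is $\frakk$-invariant and hence trivial. If $z\in\ker h$ and $A\in\frakm$, then $Az\in U$ and $S_{Az}x=-A\,\bh(x)z=0$ for all $x$. So $Az=0$ for all $A\in\frakm$, and $z=0$.

\emph{Second step: if $C$ and $C'$ are each a product of two elements of $\frakm$, then $[C,C']=0$.} By~\eqref{eq:m} and the symmetry of $h$, we have $Ch(x,y)=h(x,Cy)=h(Cx,y)$, and likewise for $C'$. Thus $CC'h(x,y)=h(Cx,C'y)=C'Ch(x,y)$. So $[C,C']$ vanishes on $U$, and $h(x,[C,C']y)=0$. By the first step it vanishes on $W$, too.

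\emph{Third step: $A^2$ is scalar for each $A\in\frakm$.} For $B\in\frakm$, the endomorphism $X:=[B,A^2]$ is self-adjoint, and $XA=[BA,A^2]=0$ by the second step. Hence also $AX=0$, so $\trace(X^2)=\trace(XBA^2-XA^2B)=0$ and $X=0$. Thus $A^2$ commutes with $\frakm$. If $C\in\frakk_+$ is orthogonal to $[\frakm,\frakm]$, then $[C,A]\in\frakm$ is orthogonal to $\frakm$, so $[C,A]=0$. Therefore $A^2$ commutes with all of $\frakk_+$. It also commutes with $\bh(W)$, hence with $\frakg$, and so with $\frakk$. Being self-adjoint, it is scalar by irreducibility.

By polarization, $\frakm$ has a basis $j_1,\dots,j_d$ of anticommuting complex structures. If $d\geq3$, then $j_1j_2$ and $j_1j_3$ anticommute, contrary to the second step. For $d=2$ we are in Case~(iii). For $d=1$ the ideal $\R j_1$ is central, so $N$ is Hermitian. As $j_1$ is odd and $d$ does not depend on $o$, the submanifold $M$ is then Lagrangian. Conversely, if $N$ is Hermitian and $M$ is Lagrangian, then the complex structure is an odd central element of $\frakk$. It lies in $\frakm$ by~\eqref{eq:m}. In Case~(iii) no non-zero element of $\frakm$ is central, so $d=1$.
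\end{proof}

\begin{remark}
According to~\cite[Theorem~6]{J1}, Case~(iii) can occur only in quaternionic projective spaces and in four-dimensional real space forms. That statement, and the supplement given there for Hermitian spaces of higher rank, rest on Naitoh's classification and are not reproved here.
\end{remark}

\end{document}
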